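\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\olA}{\overline{A}}
\newcommand{\olV}{\overline{V}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
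\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Topological cyclic homology of real $K$-theory]
{A short calculation of the topological cyclic homology of real $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Angelini-Knoll, Ausoni and Rognes
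that the motivic associated graded of $A(1)_*\TC(\ko)$ is free of rank~$52$
over $\bF_2[v_2^4]$, with their explicit generators. One cocycle from the
sphere controls the Frobenius, one long exact sequence gives syntomic
cohomology together with the required products, and a closed formula gives
all of the motivic differentials. The formula comes from the obstruction
to the existence of $V(1)$ at the prime~$2$, and replaces the machine
calculations in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Angelini-Knoll, Ausoni and Rognes~\cite{AKAR} used the motivic filtration
of Hahn--Raksit--Wilson~\cite{HRW} to calculate the $2$-primary topological
cyclic homology of~$\ko$, with coefficients in any of the four
Davis--Mahowald spectra~$A(1)$. This carried the redshift calculation
of~\cite{AR02} over to real $K$-theory. We prove their main theorem again,
in full, by a shorter route.

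\begin{thmx}[Theorem~\ref{thm:main}]\label{thm:A}
The groups $A(1)_*\TC(\ko)$ form a $\bZ/4[v_2^{32}]$-module, and their
motivic filtration has associated graded
\begin{align*}
\Gr_{\mot}^* A(1)_*\TC(\ko)
 &\cong \bF_2\{v_2^n \mid 0\le n\equiv 0,1 \bmod 4\}\\
 &\qquad\oplus \bF_2[v_2]\{\partial,\varsigma,\nu,\lambda'_1,w,\lambda_2\}\\
 &\qquad\oplus \bF_2[v_2]\{\varsigma\nu,\nu^2,\partial\lambda_2,\nu w,
        \nu\lambda_2,\lambda'_1\lambda_2\}\\
 &\qquad\oplus \bF_2\{v_2^n\nu^2w \mid 0\le n\equiv 2,3 \bmod 4\}\,.
\end{align*}
This is free of rank~$52$ over $\bF_2[v_2^4]$. The classes $\partial$,
$\varsigma$, $\nu$, $\lambda'_1$, $w$, $v_2$ and $\lambda_2$ lie in stems
$-1$, $1$, $3$, $5$, $5$, $6$ and~$7$.
\end{thmx}

As in~\cite{AKAR}, the first step is to find the $E_2$-term of the motivic
spectral sequence. The products below refer to its module structure over
the ring $\olV(1)_*\gr_{\mot}^*\TC(\ko)$, which contains $\partial$, $\nu$
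and~$\lambda'_1$.

\begin{thmx}[Theorem~\ref{thm:syntomic}]\label{thm:B}
The $\bF_2[v_2]$-module $\olA(1)_*\gr_{\mot}^*\TC(\ko)$ is free on the
classes
\[
1\,;\qquad
\partial,\ \varsigma,\ \nu,\ \lambda'_1,\ w,\ \lambda_2\,;\qquad
\varsigma\nu,\ \nu^2,\ \partial\lambda_2,\ \nu w,\ \nu\lambda_2,\
\lambda'_1\lambda_2\,;\qquad
\nu^2w\,,
\]
in motivic filtrations $0$, $1$, $2$ and~$3$, respectively.
\end{thmx}

The differentials then follow from a formula for $A(1)$ itself. Let
$j\colon\BP_*A(1)\to\Sigma^2\BP_*/(2,v_1)$ be the projection.

\begin{thmx}[Theorem~\ref{thm:d3}]\label{thm:C}
In the Novikov spectral sequence for $A(1)$ we have, for all $n\ge0$,
\[
j\,d_3(v_2^n)=\binom n2\,v_2^{n-2}\,\nu^3\,.
\]
\end{thmx}

Theorems~\ref{thm:A} and~\ref{thm:B} are due to~\cite{AKAR}, where their
consequences for algebraic $K$-theory can also be found. Our proof differs
from the original one in three main places.

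First, \cite{AKAR} determines the Frobenius from the ring structure of
$\olV(1)_*\gr_{\mot}^*\THH(\ko)$. That ring is found by comparing three
Bockstein spectral sequences with the integral calculation of~\cite{AHL10},
and the argument continues through $C_2$-Tate spectral sequences and the
known case of~$\ku$. We show instead that $\lambda'_1$ is a syntomic class,
by dividing an explicit cocycle from the sphere by~$v_2^2$
(Proposition~\ref{prop:lift}). The Frobenius therefore agrees with the
canonical map on~$\lambda'_1$, and none of those steps is needed.

Second, we do not calculate $\TC^-(\ko)$, nor the syntomic cohomology
modulo $(2,v_1)$. Modulo~$v_2$, syntomic cohomology is the fiber of a map
from $\THH$ to a truncation of~$\TP$. In this description every product in
Theorem~\ref{thm:B} is visible on leading terms, so there are no hidden
extensions to resolve and no comparison with $\TC(\bS)$. A single Tate
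spectral sequence suffices.

Third, \cite{AKAR} obtains the differentials from machine-calculated Adams
charts for the four spectra $A(1)$ and their endomorphism spectra, compared
with a calculation of the Novikov $E_2$-term. Theorem~\ref{thm:C} treats
all four spectra and all~$n$ at once. Its topological input is that the
identity of the mod~$2$ Moore spectrum has order~$4$.

Several ingredients are borrowed. The cover $\THH(\ku/\MU)$, the use of the
$\olV(1)$-module structure on $\olA(1)$, the statement of
Proposition~\ref{prop:detection}, and the applications of the Leibniz rule
in Section~\ref{sec:prismatic} come from~\cite{AKAR}. Forcing Tate
differentials by classes from the sphere goes back at least to~\cite{AR02}.
The counting argument in Theorem~\ref{thm:THH} is that
of~\cite[Proposition~6.1.6]{HW22}. Lemma~\ref{lem:frobenius} has a
counterpart for the Adams summand in~\cite[\S6]{HRW}, whose method is
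developed further in~\cite{AK26,Sch26}. Cancelling the part of the Nygaard
filtration on which the Frobenius vanishes is a familiar device for
discrete rings, cf.~\cite{BMS19,BM23}. Our cocycle is $v_2^3$ times the
class $\zeta_2$ of~\cite{MRW77}, and Lemma~\ref{lem:beta} is a $2$-primary
form of a formula of Oka and Shimomura~\cite{OS82}. The Adams spectral
sequence counterpart of the case $n=2$ of Theorem~\ref{thm:C} appears, over
$\mathrm{tmf}$, as a May differential in~\cite[\S2]{BEM17}.

No result of~\cite{AKAR} is assumed. The results we cite are stated where
they are used. Among them is the existence of a $v_2^{32}$ self-map
of~$A(1)$, whose proof in~\cite{BEM17} is machine-assisted. As
in~\cite{AKAR}, it serves only to define the action of $v_2^{32}$ on
homotopy groups.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:THH} sets up cochain models and treats $\THH(\ko)$.
Section~\ref{sec:detection} finds the leading terms of five classes from
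the Novikov $E_2$-terms. Section~\ref{sec:prismatic} determines the Tate
differentials and the Frobenius. Theorem~\ref{thm:B} is proved in
Section~\ref{sec:syntomic}, and Theorems~\ref{thm:C} and~\ref{thm:A} in
Section~\ref{sec:TC}.

\medskip
\noindent{\bf Conventions.}
Spectra and their tensor products are $2$-completed, $\bF_2$ also denotes
its Eilenberg--MacLane spectrum, $H_*$ is mod~$2$ homology, and $\bT$ is
the circle group. We put $I_2=(2,v_1)$ and
$\Ext(M)=\Ext_{\BP_*\BP}(\BP_*,M)$. A cosimplicial evenly graded ring is
viewed as a cochain complex with the cup product. Its cohomology in
degree~$s$ and internal degree~$2m$ is written $H^{s,m}$. We call $s$ the
\emph{motivic filtration}, $m$ the \emph{weight}, and $2m-s$ the
\emph{stem}.

\section{Hochschild homology and cochain models}\label{sec:THH}

We begin with the coefficients.

\begin{notation}
Let $V(0)=\bS/2$ and $Y=V(0)\otimes C\eta$. By $A(1)$ we mean the cofiber
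of any $v_1$ self-map $v\colon\Sigma^2Y\to Y$, see~\cite{DM81}. Then
$A(1)\otimes\ko\simeq\bF_2$, and $\BP_*A(1)$ is free over $\BP_*/I_2$ on
classes in degrees $0$ and~$2$. It sits in an extension of comodules
\begin{equation}\label{eq:ij}
0\to\BP_*/I_2\overset{i}\longto\BP_*A(1)
 \overset{j}\longto\Sigma^2\BP_*/I_2\to0
\end{equation}
whose connecting homomorphism is multiplication by $\eta=[t_1]$. We often
omit~$i$ from the notation.

In $\BP_*\BP$ the class $t_1$ is primitive, $\eta_R(v_1)=v_1+2t_1$, and
\begin{equation}\label{eq:BP}
\begin{aligned}
\eta_R(v_2)&\equiv v_2+v_1t_1^2+v_1^2t_1 &&\mod 2\,,\\
\eta_R(v_3)&\equiv v_3+v_2t_1^4+v_2^2t_1 &&\mod I_2\,,\\
\Delta(t_2)&\equiv t_2\otimes1+t_1\otimes t_1^2+1\otimes t_2 &&\mod I_2\,,
\end{aligned}
\end{equation}
see~\cite[\S4.3]{Rav86}. The classes $\eta$, $\nu=[t_1^2]$ and
$h_{12}=[t_1^4]$ in $\Ext(\BP_*/I_2)$ satisfy
\begin{equation}\label{eq:relations}
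\eta\nu=0\,,\qquad \eta^2h_{12}=\nu^3\,,\qquad v_2h_{12}=v_2^2\eta\,,
\qquad v_2^2\eta^4=0\,.
\end{equation}
The first two are the classical relations $h_0h_1=0$ and $h_0^2h_2=h_1^3$
in the cohomology of the Hopf algebra $\bF_2[t_1,t_2]$, the third comes
from $\eta_R(v_3)$, and the fourth follows from the others. Since
$\eta\nu=0$, there is a class $w\in\Ext^1(\BP_*A(1))$ of weight~$3$ with
$j(w)=\nu$. It is unique, as no nonzero combination of $t_1^3$ and $t_2$ is
a cocycle.
\end{notation}

For a spectrum $X$ let
$\fil^\star X=\Tot\tau_{\ge2\star}(\MU^{\otimes\bullet+1}\otimes X)$, with
associated graded~$\overline X$. When $\BP_*X$ is even, the spectral
sequence of this filtration is the Novikov spectral sequence. By
\cite{GIKR22,GWX21}, modules over $\overline{\bS}$ form the stable derived
category of even $\BP_*\BP$-comodules, compatibly with tensor products, and
such an $\overline X$ corresponds to $\BP_*X$. The comodule algebra
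$\BP_*/I_2$ thus defines an $\bE_\infty$ $\overline{\bS}$-algebra
$\olV(1)$, and $\olA(1)$ is a module over it. We write
$\olV_*M=\pi_*(\olV\otimes_{\overline{\bS}}M)$.

\begin{definition}
A \emph{cover} is a $\bT$-equivariant $\bE_\infty$-ring map
$\THH(\ko)\to B$, with $B$ connective, even and of bounded $2$-power
torsion, that is $2$-completely evenly faithfully flat. The last condition
says that for each even $\bE_\infty$ $\THH(\ko)$-algebra $E$ of bounded
$2$-power torsion, $\pi_*(E\otimes_{\THH(\ko)}B)$ is even and
$2$-completely faithfully flat over~$\pi_*E$. We put
$B^q=B^{\otimes_{\THH(\ko)}q+1}$, which is again a cover.
\end{definition}

We use two facts from~\cite[\S1.3 and Corollary~2.2.17]{HRW}.
\begin{enumerate}
\item For any cover, the motivic filtrations on $\THH(\ko)$, $\TC^-(\ko)$
and $\TP(\ko)$ are obtained by applying $\Tot\tau_{\ge2\star}$ to
$B^\bullet$, $(B^\bullet)^{h\bT}$ and $(B^\bullet)^{t\bT}$.
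\item There is a cover that is a map of cyclotomic $\bE_\infty$-rings. The
equalizer of the resulting filtered maps $\can$ and $\varphi$ is the
motivic filtration on $\TC(\ko)$, which is complete and exhaustive.
\end{enumerate}
The motivic filtration on $A(1)\otimes\TC(\ko)$ is
$\fil^\star A(1)\otimes_{\fil^\star\bS}\fil_{\mot}^\star\TC(\ko)$. It is
also complete and exhaustive, because $\fil^\star A(1)$ is a finite
$\fil^\star\bS$-module.

\begin{remark}
The theory of~\cite{HRW} applies because $\MU_*\ko$ is an even polynomial
ring. Here is a quick proof at the prime~$2$. By Wood's equivalence
$\ku\simeq\ko\otimes C\eta$, the module $\MU_*\ko$ is a retract of
$\MU_*\ku$, so it is even and $(2,v_1)$ is regular on it. The ring
$(\ko\otimes\MU)_*A(1)=H_*\MU=\bF_2[b_1,b_2,\dots]$ is then free over
$\MU_*\ko/I_2$ on classes in degrees $0$ and~$2$. This subring lies in the
kernel of the derivation $Sq^2_*$, which is polynomial on $b_1^2$ and the
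classes $Sq^2_*(b_1b_k)$ for $k\ge2$. The two agree by a dimension count.
\end{remark}

\begin{lemma}\label{lem:cells}
Let $R\to R'$ be a map of connective $\bE_\infty$-rings of finite type,
with $\pi_0R=\bZ_2$ or~$\bF_2$, such that $\bF_2\otimes_RR'$ is even and
nonzero. Then $E\otimes_RR'$ is a nonempty sum of even suspensions of~$E$,
for each even $\bE_\infty$ $R$-algebra~$E$.
\end{lemma}

\begin{proof}
A minimal cell structure on the $R$-module $R'$ has one cell for each basis
element of $\pi_*(\bF_2\otimes_RR')$. After base change to~$E$, the
attaching maps lie in odd homotopy groups of even modules.
\end{proof}

Fix an $\bE_\infty$ complex orientation $\MU\to\ku$, see~\cite{Joa04}. Both
this map and $\bS\to\ko$ are $3$-connected.

\begin{proposition}\label{prop:cover}
The map $\THH(\ko)\to\THH(\ku/\MU)$ is a cover. For every cover~$B$, the
sequence $(2,v_1)$ is regular on~$\pi_*B$.
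\end{proposition}

\begin{proof}
If $E\to R$ is a map of connective even $\bE_\infty$-rings and $\pi_*R$ is
the quotient of $\pi_*E$ by a regular sequence, then $\pi_*\THH(R/E)$ is
even and free over~$\pi_*R$. Indeed, the spectral sequence of the Whitehead
filtrations starts from the Hochschild homology of $\pi_*R$ over $\pi_*E$,
which is a divided power algebra on even classes. This applies to
$\THH(\ku/\MU)$. It also applies to
\[
\bF_2\otimes_{\THH(\ko)}\THH(\ku/\MU)
 \simeq\THH\bigl((\bF_2\otimes_{\ko}\ku)/(\bF_2\otimes\MU)\bigr)\,,
\]
where the map of homotopy rings is
$\bF_2[b_1,b_2,\dots]\to\bF_2[b_1]/(b_1^2)$. The first claim now follows
from Lemma~\ref{lem:cells}.

For any cover $B$, the ring $\pi_*(B\otimes_{\THH(\ko)}\THH(\ku/\MU))$ is
$2$-completely flat over $\pi_*\THH(\ku/\MU)$, hence over $\pi_*\ku$. So
$(2,v_1)$ is regular on it, and on its retract~$\pi_*B$.
\end{proof}

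\begin{construction}\label{con:complexes}
Given a cover $B$, define cosimplicial rings
\[
\cT=\pi_*(B^\bullet)/I_2\,,\qquad
\cN=\pi_*((B^\bullet)^{h\bT})/I_2\,,\qquad
\cP=\pi_*((B^\bullet)^{t\bT})/I_2\,.
\]
Define modules $\cT_A$, $\cN_A$ and $\cP_A$ over them by using $A(1)_*(-)$
in place of $\pi_*(-)/I_2$. Each is an extension as in~\eqref{eq:ij}.

Let $t\in\pi_{-2}B^{h\bT}$ lift the generator of $H^2(B\bT)$. By evenness
and Proposition~\ref{prop:cover}, the subcomplexes $F^k=t^k\cN$ form a
complete and exhaustive filtration of $\cP=\cN[t^{-1}]$, with associated
graded $\cT[t^{\pm1}]$. The same holds with subscripts~$A$. We say that a
cohomology class is \emph{detected} by $t^kx$ if it contains a cocycle in
$F^k$ whose image in $F^k/F^{k+1}$ represents~$t^kx$.

The $\overline{\bS}$-modules $\olV(1)$ and $\olA(1)$ are finite, so
tensoring with them commutes with totalization. Since $(2,v_1)$ is regular
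in each cosimplicial degree, the six complexes above calculate the
$\olV(1)$- and $\olA(1)$-homotopy of $\gr_{\mot}^*$ of $\THH(\ko)$,
$\TC^-(\ko)$ and $\TP(\ko)$. In particular, a map of covers is a
quasi-isomorphism on $\cT$ and~$\cT_A$, hence on every~$F^k$. Any two covers
map to their tensor product over $\THH(\ko)$, so statements about detection
do not depend on the cover.

For a cyclotomic cover, let $\cS$ be the homotopy equalizer of
$\can,\varphi\colon\cN\to\cP$. Explicitly, $\cS^s=\cN^s\oplus\cP^{s-1}$,
with
\begin{equation}\label{eq:S}
d(a,b)=(da,\ \can(a)+\varphi(a)+db)\,,\qquad
(a,b)(a',b')=(aa',\ \can(a)b'+b\varphi(a'))\,.
\end{equation}
Define the $\cS$-bimodule $\cS_A$ by the same formulas. Then
\[
H^*(\cS)=\olV(1)_*\gr_{\mot}^*\TC(\ko)
\qquad\text{and}\qquad
H^*(\cS_A)=\olA(1)_*\gr_{\mot}^*\TC(\ko)\,.
\]
Let $\partial\in H^{1,0}(\cS)$ be the class of $(0,1)$.
\end{construction}

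Note that $\cT_A=\pi_*(\bF_2\otimes_{\ko}B^\bullet)$ is a cosimplicial
$\cT$-algebra. We use no product on $\cN_A$, $\cP_A$ or~$\cS_A$.

\begin{theorem}\label{thm:THH}
There is an algebra isomorphism
\[
H^*(\cT_A)\cong\Lambda(\lambda'_1,\lambda_2)\otimes\bF_2[\mu]
\]
with $\lambda'_1\in H^{1,3}$, $\lambda_2\in H^{1,4}$ and $\mu\in H^{0,4}$.
Multiplication by $\mu$ is injective on~$\cT_A$, for every cover.
\end{theorem}

\begin{proof}
Put $D=\bF_2\otimes_{\ko}\THH(\ko)$ and $C^q=\bF_2\otimes_{\ko}B^q$. By
\cite[Theorem~6.2]{AR05} and B\"okstedt's theorem,
\begin{align*}
H_*\THH(\ko)&=H_*\ko\otimes
 \Lambda(\sigma\bar\xi_1^4,\sigma\bar\xi_2^2)\otimes\bF_2[\sigma\bar\xi_3]\,,\\
H_*\THH(\bF_2)&=H_*\bF_2\otimes\bF_2[\sigma\bar\xi_1]\,,
\end{align*}
with $\sigma\bar\xi_3=(\sigma\bar\xi_1)^4$ in the second ring. Hence
$\pi_*D=\Lambda(\lambda'_1,\lambda_2)\otimes\bF_2[\mu]$, on generators in
degrees $5$, $7$ and~$8$, and $\mu$ maps to $\mu_0^4$ in
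$\pi_*\THH(\bF_2)=\bF_2[\mu_0]$.

The spectrum $\bF_2\otimes_D\THH(\bF_2)\simeq\THH(\bF_2/\ko)$ is even,
because $\Tor(\bF_2,\bF_2)$ over
$\pi_*(\bF_2\otimes_{\ko}\bF_2)=\bF_2[\xi_1,\xi_2]/(\xi_1^4,\xi_2^2)$ lies in
even total degrees. By Lemma~\ref{lem:cells}, $\pi_*C^q$ is a retract of
\[
\pi_*(C^q\otimes_D\THH(\bF_2))=\pi_*(B^q\otimes_{\THH(\ko)}\THH(\bF_2))\,.
\]
This is flat over $\bF_2[\mu_0]$, since $B^q$ is a cover. Thus $\mu$ acts
injectively on $\pi_*C^q=\cT_A^q$.

To find the cohomology we may take $B=\THH(\ku/\MU)$, so that $D\to C^0$ is
$1$-connected. Filter its Amitsur complex $C^\bullet$ using the Whitehead
filtrations of $D$ and~$C^0$. The associated graded is the derived Amitsur
complex of $\pi_*D\to\pi_*C^0$. That map is the tensor product of the
augmentation $\Lambda(\lambda'_1,\lambda_2)\to\bF_2$ and the free extension
$\bF_2[\mu]\to\pi_*C^0$. On homotopy groups we therefore get the tensor
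product of the cobar complex of the divided power coalgebra
$\Gamma(\sigma\lambda'_1,\sigma\lambda_2)$ and the Amitsur complex of the
free extension. This is even, so it is an associated graded of~$\cT_A$. Its
cohomology is $\Lambda(\lambda'_1,\lambda_2)\otimes\bF_2[\mu]$, in the stated
bidegrees. We obtain multiplicative spectral sequences
\[
\Lambda(\lambda'_1,\lambda_2)\otimes\bF_2[\mu]
 \Longrightarrow H^*(\cT_A)\Longrightarrow\pi_*D\,.
\]
The two ends have the same finite dimension in each stem, so both spectral
sequences collapse. The squares of $\lambda'_1$ and $\lambda_2$ lie in
trivial groups.
\end{proof}

\section{Detection}\label{sec:detection}

In this section we calculate with $B=\THH(\ku/\MU)$. Then
$B^q=\THH(R^q/E^q)$, where $E^q=\MU^{\otimes q+1}$ and
$R^q=\ku^{\otimes_{\ko}q+1}$. Put $\cL=\pi_*(E^\bullet)/I_2$ and
$\cR=\pi_*(R^\bullet)/I_2$, and define $\cL_A$ and $\cR_A$ as before. The
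cobar complexes of $\BP_*/I_2$ and $\BP_*A(1)$ map quasi-isomorphically to
$\cL$ and~$\cL_A$, and the unit map is represented by $\cL\to\cN$. We take
$t$ to be the image of the standard orientation of~$\BP$.

The composite $\cL\to\cN\to\cT$ factors through~$\cR$, and likewise with
subscripts~$A$. By Wood's equivalence, $\cR_A^q\cong H_*(C\eta^{\otimes q+1})$
lies in weights $\le q+1$, so $\cR^q$ lies in weights $\le q$. Hence
\begin{equation}\label{eq:divisible}
\text{$\cL^q$ maps into $F^1$ in weights $>q$, and $\cL_A^q$ does so in
weights $>q+1$.}
\end{equation}
In particular, $v_2$, $v_3$, $t_1^2$, $t_2$ and any cocycle representing $w$
become divisible by~$t$.

\begin{proposition}\label{prop:detection}
The classes $\lambda'_1$ and $\mu$ lift uniquely over $i$ to $H^*(\cT)$,
and $j(\lambda_2)=\lambda'_1$. The images of $\nu$ and $v_2$ in $H^*(\cN)$
are detected by $t\lambda'_1$ and~$t\mu$. The image of $w$ in $H^*(\cN_A)$
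is detected by~$t\lambda_2$.
\end{proposition}

\begin{proof}
Fix $q$, and write $E\to R$ for $E^q\to R^q$. This map is $3$-connected,
and $\pi_*R$ is generated as an algebra by $\pi_2R$. So it is surjective on
homotopy, and its fiber $J$ is even and $4$-connective. By
\cite[Example~A.2.4 and Lemma~A.4.1]{HW22}, the circle action gives a map
\[
\sigma^2\colon\Sigma^2J=\Sigma(R/E)\longto\THH(R/E)
\]
such that the composite $J\to E\to\lim_{\mathbb{CP}^1}\THH(R/E)$ is
$t\sigma^2$. The $n$-th layer of the skeleton filtration of $\THH(R/E)$ is
$\Sigma^nR\otimes_E(R/E)^{\otimes_En}$. Modulo the $0$-skeleton~$R$, the
map $\sigma^2$ is the map to the first layer induced by the unit $E\to R$.
Since $R/E$ is $5$-connective, the cofiber of $\Sigma^2J\to\THH(R/E)/R$ is
$11$-connective. After tensoring with $A(1)$, we conclude that the map of
complexes
\[
\ker(\cL_A\to\cR_A)\longto\cT_A/\cR_A\,,\qquad x\longmapsto x/t\,,
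\]
is an isomorphism from weight $m$ to weight $m+1$, for $m\le3$.

The classes $\nu$, $w$ and $v_2$ are nonzero in $\Ext(\BP_*A(1))$. For
$\nu$ this holds because $\BP_*A(1)$ vanishes in weight~$2$, and for $w$
because $j(w)=\nu$. Dividing representing cocycles by~$t$ therefore gives
nonzero classes in $H^*(\cT_A)$, and by Theorem~\ref{thm:THH} these are
$\lambda'_1$, $\lambda_2$ and~$\mu$. Division by $t$ commutes with $i$
and~$j$, which gives the lifts and the formula for $j(\lambda_2)$. The lifts
are unique because $H^0(\cT)\subset H^0(\cT_A)=\bF_2[\mu]$, so that the
kernel $\eta H^{0,2}(\cT)$ of $i$ on $H^{1,3}(\cT)$ is zero.
\end{proof}

By~\eqref{eq:BP}, the cobar differential modulo $I_2$ satisfies
$d(t_2)=t_1\otimes t_1^2$ and $d(t_2^2+t_1^6)=t_1^4\otimes t_1^2$, so
\[
z=v_3t_1^2+v_2(t_2^2+t_1^6)+v_2^2t_2
\]
is a $1$-cocycle of weight~$9$.

\begin{proposition}\label{prop:z}
The image of $z$ in $H^1(\cN)$ is detected by $t^2\mu^2\lambda'_1$, and is
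nonzero in $H^1(\cN/F^3)$. The image of $\eta$ in $H^1(\cP)$ is detected
by~$t^2\lambda'_1$.
\end{proposition}

\begin{proof}
By~\eqref{eq:BP} and~\eqref{eq:divisible} we have $v_3\in F^1$ and
$d(v_3)\equiv t^2\mu^2t_1$ modulo~$F^3$. Thus $v_3/t$ reduces to a cocycle
in $\cT^0$, which is $0$ or~$\mu^2$. If it were~$0$, then $v_3/t^2$ would
exhibit $\mu^2t_1$ as a coboundary in~$\cT$. But $\eta\mu^2\ne0$, since
$H^{0,9}(\cT_A)=0$ in the exact sequence
\[
H^{0,9}(\cT_A)\overset{j}\longto H^{0,8}(\cT)
 \overset{\eta}\longto H^{1,9}(\cT)\,.
\]
So $v_3$ has leading term $t\mu^2$. By~\eqref{eq:divisible} we have
$z\equiv v_3t_1^2$ modulo~$F^3$, so $z$ is detected by
$t^2\mu^2\lambda'_1$. This class cannot be hit in the spectral sequence for
$\cN/F^3$, because no monomial $t^k\mu^l$ with $0\le k\le2$ has weight~$9$.

Modulo $I_2$, the formal group law of $\BP$ is additive in degrees less
than~$4$. The universal strict isomorphism therefore has the form
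$\eta_R(t)=t+t_1t^2+\sum_{k\ge4}c_kt^k$, with $c_k\in\cL^1$ of weight
$k-1$. Since $t_1^2$ and the $c_k$ lie in $F^1$, inverting this series gives
\[
\eta_R(t^{-1})\equiv t^{-1}+t_1+t_1^2t \mod F^3\,.
\]
Hence the cocycle $t_1+d(t^{-1})$ has leading term $t^2\lambda'_1$.
\end{proof}

\section{Prismatic cohomology}\label{sec:prismatic}

From now on $B$ is a cyclotomic cover. The leading term $t\mu$ of $v_2$ is
a non-zero-divisor on the associated graded of each of $\cN$, $\cP$, $\cN_A$
and~$\cP_A$. It follows that $v_2$ acts injectively on these complexes,
that $\cP/v_2$ is complete with associated graded $(\cT/\mu)[t^{\pm1}]$, and
that
\begin{equation}\label{eq:can}
\can\colon F^1(\cN/v_2)\overset{\cong}\longto F^1(\cP/v_2)\,.
\end{equation}
The same statements hold with subscripts~$A$. We obtain the Tate spectral
sequence
\begin{equation}\label{eq:Tate}
E_1=\Lambda(\lambda'_1,\lambda_2)\otimes\bF_2[t^{\pm1}]
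 \Longrightarrow H^*(\cP_A/v_2)\,,
\end{equation}
in which $d_r$ preserves the weight, raises the motivic filtration by one,
and raises the power of $t$ by~$r$. In weight $m$ the $E_1$-term has the
four basis elements
\begin{equation}\label{eq:four}
t^{-m}\,;\qquad t^{3-m}\lambda'_1\,,\quad t^{4-m}\lambda_2\,;\qquad
t^{7-m}\lambda'_1\lambda_2\,.
\end{equation}
So~\eqref{eq:Tate} converges strongly, and only $d_3$ and $d_4$ can be
nonzero. It is a module over the spectral sequence for the filtered
algebra $\cP/v_2$. We do not calculate the latter, but note that its
$E_1$-term is $\bF_2[t^{\pm1}]$ in motivic filtration~$0$, because
$H^0(\cT/\mu)\subset H^0(\cT_A/\mu)=\bF_2$.

\begin{lemma}\label{lem:frobenius}
The element $\varphi(t)$ is a unit multiple of $v_2$, and lies in~$F^5$.
Hence the Frobenius induces maps $\varphi\colon\cT\to\cP/v_2$ and
$\varphi\colon\cT_A\to\cP_A/v_2$. The class $\varphi(\mu)$ is a unit,
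detected by~$t^{-4}$.
\end{lemma}

\begin{proof}
Choose a $2$-typical complex orientation of the even ring $B^{h\bT}$, and
take $t$ to be the Euler class of the standard character. Then $[2](t)$ is
the Euler class of its square, and generates the kernel of
$\pi_*B^{t\bT}\to\pi_*B^{tC_2}$. The Frobenius $B^{h\bT}\to B^{t\bT}$ lies
over $B\to B^{tC_2}$, see~\cite{NS18}, and $t$ maps to zero in $\pi_*B$. So
$\varphi(t)=a\cdot[2](t)$ for some $a\in\cP^0$.

Write $v_2=tu$, where $u\in\cN^0$ lifts~$\mu$. Since $v_2$ comes from the
sphere,
\[
tu=v_2=\varphi(v_2)=[2](t)\cdot a\,\varphi(u)\,.
\]
In $\cN^0$ we have $[2](t)\equiv v_2t^4$ modulo $t^6$, so $[2](t)$ has
leading term $t^5\mu$. As $\mu$ is a non-zero-divisor, $a\varphi(u)$ has
leading term $t^{-4}$, and is a unit. Thus $\varphi(u)$ is a unit and
$\varphi(t)=v_2\varphi(u)^{-1}$. The element $\varphi(u)^{-1}$ has
weight~$-4$, so it lies in $F^4$ because $B$ is connective. Finally,
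$\varphi(\mu)$ is a nonzero $0$-cocycle of weight~$4$ in $\cP/v_2$, so its
leading term is~$t^{-4}$.
\end{proof}

In particular, the differentials in~\eqref{eq:Tate} commute with
multiplication by~$t^{\pm4}$.

\begin{construction}
Let $\cQ=(\cP/v_2)/F^1$ and $\cQ_A=(\cP_A/v_2)/F^1$. These are filtered
$\cN$-modules. The kernel of the projection $\cS/v_2\to\cT$ consists of the
pairs $(a,b)$ with $a\in F^1$, and $\varphi(a)=0$ for these by
Lemma~\ref{lem:frobenius}. By~\eqref{eq:can}, the rule $(a,b)\mapsto b$ is
a quasi-isomorphism from this kernel to $\cQ$, shifted by one. We get a
long exact sequence
\begin{equation}\label{eq:LES}
\cdots\longto H^{s-1}(\cQ)\overset{\delta}\longto H^s(\cS/v_2)
 \longto H^s(\cT)\xrightarrow{\ \can-\varphi\ }H^s(\cQ)\longto\cdots\,,
\end{equation}
and another with subscripts~$A$. Here $\can$ is the projection to the
subcomplex $F^0/F^1=\cT/\mu$ of~$\cQ$. The product formula in~\eqref{eq:S}
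gives
\begin{equation}\label{eq:linear}
x\cdot\delta(y)=\delta(x\cdot y)
\end{equation}
for $x\in H^*(\cS)$ and $y\in H^*(\cQ)$, where $x$ acts on $y$ through
$H^*(\cN)$. This also holds if one of $\cS$ and $\cQ$ carries the
subscript~$A$.
\end{construction}

\begin{lemma}\label{lem:first}
We have $\nu=\delta(y_2)$ and $w=\delta(y_3)$, where $y_2\in H^0(\cQ)$ is
detected by $t^{-2}$ and $y_3\in H^0(\cQ_A)$ is detected by~$t^{-3}$.
In~\eqref{eq:Tate} there are differentials
\[
d_3(t^{-2})=t\lambda'_1\,,\qquad d_4(t^{-3})=t\lambda_2\,,\qquad
d_3(t^{-1})=t^2\lambda'_1\,,
\]
and the first of these already holds for $\cP/v_2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:detection}, $\nu$ is represented in $\cS/v_2$ by a
cocycle $(a,b)$ where $a\in F^1$ has leading term $t\lambda'_1$. Then
$db=\can(a)$. Since $t\lambda'_1$ is nonzero in the $E_1$-term, $b$ is not
in~$F^1$. Its leading term is therefore a nonzero $0$-cocycle of
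weight~$2$, and must be~$t^{-2}$. This proves the claims about $\nu$
and~$t^{-2}$. The same argument in $\cS_A/v_2$ proves those about $w$
and~$t^{-3}$. Lastly,
$d_3(t^{-2}\cdot t^{-3})=t\lambda'_1\cdot t^{-3}$ by the Leibniz rule, and we
multiply by~$t^4$.
\end{proof}

These differentials are enough to divide $z$ by~$v_2^2$.

\begin{proposition}\label{prop:lift}
The class $\lambda'_1\in H^{1,3}(\cT)$ lifts to $H^{1,3}(\cS)$.
\end{proposition}

\begin{proof}
Let $m\in\{6,9\}$. By Lemma~\ref{lem:first} and $t^4$-periodicity,
$d_3(t^{-m})=t^{3-m}\lambda'_1$. The target has negative filtration, so
$H^{0,m}(\cQ_A)=0$. Also $H^{1,m}(\cT_A)=0$ by Theorem~\ref{thm:THH}. Hence
$H^{1,m}(\cS_A/v_2)=0$ by~\eqref{eq:LES}. Next, $(\can-\varphi)(\mu^k)$ is
detected by $t^{-4k}$ for $k\ge1$, so $H^0(\cS/v_2)$ is concentrated in
weight~$0$. The exact sequence
\[
H^{0,m-1}(\cS/v_2)\overset{\eta}\longto H^{1,m}(\cS/v_2)
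 \overset{i}\longto H^{1,m}(\cS_A/v_2)
\]
now shows that $H^{1,m}(\cS/v_2)=0$.

It follows that the image of $z$ in $H^{1,9}(\cS)$ equals $v_2^2x$ for some
$x\in H^{1,3}(\cS)$. If $x$ mapped to zero in $H^1(\cT)$, then $v_2^2x$ would
map to zero in $H^1(\cN/F^3)$, contrary to Proposition~\ref{prop:z}. So $x$
maps to the only nonzero class $\lambda'_1$ in $H^{1,3}(\cT)$.
\end{proof}

We fix any such lift, and also call it~$\lambda'_1$.

\begin{theorem}\label{thm:prismatic}
The nonzero differentials in~\eqref{eq:Tate} are
\begin{alignat*}{3}
d_3(t^{-1})&=t^2\lambda'_1\,,&\qquad
d_3(t^{-2})&=t\lambda'_1\,,&\qquad
d_4(t^{-3})&=t\lambda_2\,,\\
d_3(t^{-1}\lambda_2)&=t^2\lambda'_1\lambda_2\,,&\qquad
d_3(t^{-2}\lambda_2)&=t\lambda'_1\lambda_2\,,&\qquad
d_4(t^{-1}\lambda'_1)&=t^3\lambda'_1\lambda_2\,,
\end{alignat*}
and their multiples by powers of~$t^{\pm4}$. Hence
$E_\infty=\Lambda(\lambda'_1,\lambda_2)\otimes\bF_2[t^{\pm4}]$. For
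$x\in\{1,\lambda'_1,\lambda_2,\lambda'_1\lambda_2\}$ and $k\ge0$, the class
$\varphi(\mu^kx)\in H^*(\cP_A/v_2)$ is detected by~$t^{-4k}x$.
\end{theorem}

\begin{proof}
The first row is Lemma~\ref{lem:first}. By
Propositions~\ref{prop:lift}, \ref{prop:detection} and~\ref{prop:z}, the
classes $\can(\lambda'_1)$, $\nu$ and $\eta$ in $H^1(\cP/v_2)$ are detected
by $\lambda'_1$, $t\lambda'_1$ and $t^2\lambda'_1$. Multiplying these three
infinite cycles by the boundary $t\lambda_2$, we see that
$t^k\lambda'_1\lambda_2$ is a boundary for $k=1,2,3$.
By~\eqref{eq:four}, it is hit by $t^{k-4}\lambda'_1$ or by
$t^{k-3}\lambda_2$. For $k=1,2$ the first candidate is itself a boundary,
which gives the two $d_3$-differentials in the second row. The Leibniz rule
\[
d_3(t^{-2}\lambda_2)=t\lambda'_1\lambda_2+t^{-2}d_3(\lambda_2)
\]
then shows that $d_3(\lambda_2)=0$, so for $k=3$ the source is
$t^{-1}\lambda'_1$. The remaining classes are the $t^{\pm4}$-power multiples
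of $1$, $\lambda'_1$, $\lambda_2$ and $\lambda'_1\lambda_2$, which are
infinite cycles.

Since $\lambda'_1$ lifts to $H^1(\cS)$, we have
$\varphi(\lambda'_1)=\can(\lambda'_1)$, which is detected by~$\lambda'_1$.
Next, $ij\varphi(\lambda_2)=\varphi(ij\lambda_2)=\varphi(\lambda'_1)$ is
nonzero in $H^1(\cP_A/v_2)$. So $\varphi(\lambda_2)$ is nonzero, and can only
be detected by~$\lambda_2$. The other cases follow from
Lemma~\ref{lem:frobenius} and the module structure.
\end{proof}

\section{Syntomic cohomology}\label{sec:syntomic}

We now read off Theorem~\ref{thm:B} from the sequence~\eqref{eq:LES}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|ccccc|c}
\text{class detecting $y$} & 1 & t^{-1} & t^{-2} & t^{-3}
 & \lambda'_1 & t^{-1}\lambda'_1 & \lambda_2 & t^{-1}\lambda_2
 & t^{-2}\lambda_2 & \lambda'_1\lambda_2\\
\hline
\delta(y) & \partial & \varsigma & \nu & w
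 & \varsigma\nu & \nu^2 & \partial\lambda_2 & \nu w & \nu\lambda_2
 & \nu^2w\\
\text{motivic filtration} & 1&1&1&1&2&2&2&2&2&3\\
\text{weight} & 0&1&2&3&3&4&4&5&6&7\\
\text{stem} & -1&1&3&5&4&6&6&8&10&11
\end{array}
\]
\caption{A basis for the image of $\delta$ in $H^*(\cS_A/v_2)$}
\label{tab:delta}
\end{table}

\begin{theorem}\label{thm:syntomic}
There is a unique nonzero class $\varsigma\in H^{1,1}(\cS_A)$, and
$\lambda_2$ lifts to $H^{1,4}(\cS_A)$. For any such lift, $H^*(\cS_A)$ is
the free $\bF_2[v_2]$-module on $1$, $\lambda'_1$, $\lambda_2$,
$\lambda'_1\lambda_2$ and the ten classes in the second row of
Table~\ref{tab:delta}.
\end{theorem}

\begin{proof}
The spectral sequence for $\cQ_A$ is obtained from~\eqref{eq:Tate} by
discarding the positive powers of~$t$. This removes the targets of the six
differentials displayed in Theorem~\ref{thm:prismatic}, but not those of
their multiples by $t^{-4k}$ with $k\ge1$. Its $E_\infty$-term is therefore
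\[
\Lambda(\lambda'_1,\lambda_2)\otimes\bF_2[t^{-4}]\ \oplus\
\bF_2\{t^{-1},t^{-2},t^{-3},t^{-1}\lambda'_1,t^{-1}\lambda_2,
 t^{-2}\lambda_2\}\,.
\]
Let $x\in\{1,\lambda'_1,\lambda_2,\lambda'_1\lambda_2\}$. By
Theorem~\ref{thm:prismatic}, both $\can(x)$ and $\varphi(x)$ are the image
of $x$ under the inclusion $\cT_A/\mu\subset\cQ_A$, so
$(\can-\varphi)(x)=0$. For $k\ge1$ we have $\can(\mu^kx)=0$, so
$(\can-\varphi)(\mu^kx)$ is detected by $t^{-4k}x$. Thus the kernel of
$\can-\varphi$ is $\Lambda(\lambda'_1,\lambda_2)$, and any ten classes
detected by the first row of Table~\ref{tab:delta} form a basis for its
cokernel. By~\eqref{eq:LES}, $H^*(\cS_A/v_2)$ has dimension~$14$, and its
weights lie in the following intervals:
\begin{equation}\label{eq:ranges}
[0,0]\ \text{for $s=0$},\quad [0,4]\ \text{for $s=1$},\quad
[3,7]\ \text{for $s=2$},\quad [7,7]\ \text{for $s=3$}.
\end{equation}

We next pass from $\cS_A/v_2$ to $\cS_A$. Since $B$ is connective, the
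weight~$m$ part of $\cP_A$ lies in~$F^{-m}$. So in weight $m<0$ the map
$\can$ is bijective, while $\varphi(t)\in F^5$ gives
$\varphi(F^k)\subset F^{5k-(m+k)}\subset F^{k+1}$ for $k\ge0$. By
completeness, $\cS_A$ is acyclic in negative weights. Induction on the
weight now shows that $H^s(\cS_A)$ vanishes in weights below the $s$-th
interval in~\eqref{eq:ranges}, and in all weights for $s\ge4$. Hence each
connecting homomorphism
\[
H^{s,m}(\cS_A/v_2)\longto H^{s+1,m-3}(\cS_A)
\]
has trivial source or trivial target. It follows that $H^*(\cS_A)$ is free
over $\bF_2[v_2]$, and that any lift of a basis for $H^*(\cS_A/v_2)$ is a
basis. In particular, $\lambda_2$ lifts, and $H^{1,1}(\cS_A)$ is generated
by a class $\varsigma$ that reduces to $\delta(y_1)$, with $y_1$ detected
by~$t^{-1}$.

It remains to identify the products modulo~$v_2$. The classes $1$,
$\lambda'_1$, $\lambda_2$ and $\lambda'_1\lambda_2$ map to a basis for the
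kernel of $\can-\varphi$. We have $\partial=\delta(1)$, and
Lemma~\ref{lem:first} accounts for $\nu$ and~$w$. By~\eqref{eq:linear},
\begin{alignat*}{3}
\varsigma\nu&=\delta(\nu\cdot y_1)\,,&\qquad
\nu^2&=\delta(\nu\cdot y_2)\,,&\qquad
\partial\lambda_2&=\delta(\lambda_2\cdot1)\,,\\
\nu w&=\delta(w\cdot y_2)\,,&\qquad
\nu\lambda_2&=\delta(\lambda_2\cdot y_2)\,,&\qquad
\nu^2w&=\delta(\nu w\cdot y_2)\,.
\end{alignat*}
Here $\nu$, $w$, $\lambda_2$ and $y_k$ have leading terms $t\lambda'_1$,
$t\lambda_2$, $\lambda_2$ and~$t^{-k}$. Multiplying these gives the last six
columns of Table~\ref{tab:delta}.
\end{proof}

The next lemma will let us recognize the motivic differentials after
applying~$j$.

\begin{lemma}\label{lem:j}
The homomorphism $j\colon H^3(\cS_A)\to H^3(\cS)$ is injective.
\end{lemma}

\begin{proof}
Put $U^s=v_2^{-1}H^s(\cS)$ and $U_A^s=v_2^{-1}H^s(\cS_A)$, and consider the
exact sequences
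\[
U^s\overset{i}\longto U_A^s\overset{j}\longto U^s
 \overset{\eta}\longto U^{s+1}\,.
\]
For $s\ge4$ we have $U_A^s=0$, so $\eta$ is injective on~$U^s$. But
$\eta^4=0$ in $U^4$ by~\eqref{eq:relations}. Hence $U^4=0$, and
$j\colon U_A^3\to U^3$ is surjective. If it were zero, then $U^3$ and hence
$U_A^3$ would vanish, contrary to Theorem~\ref{thm:syntomic}. Since $U_A^3$
has rank one over the graded field $\bF_2[v_2^{\pm1}]$, the map $j$ is
injective on it, and on its submodule $H^3(\cS_A)$.
\end{proof}

\section{Topological cyclic homology}\label{sec:TC}

Let $\delta_0$ and $\delta_1$ be the connecting homomorphisms in $\Ext$ for
the sequences
\[
0\to\BP_*\overset{2}\to\BP_*\to\BP_*/2\to0
\qquad\text{and}\qquad
0\to\Sigma^2\BP_*/2\overset{v_1}\to\BP_*/2\to\BP_*/I_2\to0\,.
\]

\begin{proposition}\label{prop:obstruction}
For each $x\in\Ext(\BP_*/I_2)$, the Novikov differential for $A(1)$
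satisfies
\[
j\,d_3(ix)=\eta\cdot\delta_0\delta_1(x)
\]
in $\Ext(\BP_*/I_2)$.
\end{proposition}

\begin{proof}
Let $f\colon\Sigma^2V(0)\to Y$ be the restriction of $v$, let $K$ be its
cofiber, and let $p\colon Y\to\Sigma^2V(0)$ be the pinch map. In
$\BP$-homology $f$ is injective, and sends the generator to $v_1$ times the
bottom class. So there is an extension
\[
0\to\BP_*/I_2\overset{i}\longto\BP_*K
 \overset{j'}\longto\Sigma^2\BP_*/2\to0\,,
\]
with $j'$ induced by~$p$, and $K\to A(1)$ maps it to~\eqref{eq:ij}. By
naturality, it suffices to prove the formula for $K$ and~$j'$.

The composite $pf$ lies in $[V(0),V(0)]=\bZ/4\{\id\}$, and is zero in
$\BP$-homology. It is not null. Otherwise $f$ would lift to a $v_1$
self-map of $V(0)$, which is impossible because the classes in
$\pi_2V(0)=\bZ/4$ with Hurewicz image $v_1$ have order~$4$. Hence
$pf=2\cdot\id$, which is the double suspension of the composite
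\[
V(0)\longto S^1\overset{\eta}\longto S^0\longto V(0)\,.
\]

Now pass to $\fil^\star\bS$-modules. Put $M=\fil^\star\Sigma^2V(0)$, let
$M(1)=M^{\star+1}$, and let $\tau\colon M(1)\to M$ be the structure map.
Since $\fil^\star S^1=\Sigma\fil^\star\bS$, and $\eta$ lifts to a class in
$\pi_1\fil^1\bS$ that reduces to $[t_1]$, the factorization above gives
$pf=\tau g$ for a map $g\colon M\to M(1)$ inducing $\eta\cdot\delta_0$ on
$\Ext$. We complete this to a map of cofiber sequences
\[
\begin{tikzcd}
M \arrow{r}{f}\arrow{d}{g} & \fil^\star Y \arrow{r}\arrow{d}{p}
 & \fil^\star K \arrow{r}{k}\arrow[dashed]{d}{r}
 & \Sigma M\arrow{d}{g}\\
M(1)\arrow{r}{\tau} & M\arrow{r}{\rho} & M/\tau\arrow{r}{\beta}
 & \Sigma M(1)\rlap{\,.}
\end{tikzcd}
\]
The top row is a cofiber sequence because $f$ is injective in
$\MU$-homology. On $\Ext$, the map $k$ induces the associated connecting
homomorphism, which sends $ix$ to~$\delta_1(x)$.

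Consider the spectral sequence of the filtered spectrum of module maps from
$\fil^\star K$ to~$M$. The map $r$ is a class in its initial term. It
corresponds to a comodule homomorphism $\BP_*K\to\Sigma^2\BP_*/2$, which is
$j'$ by the middle square. Its first differential is
$d_3(r)=\rho\beta r=\rho gk$, by the right-hand square. The Leibniz rule for
the evaluation pairing therefore gives
\[
0=d_3(j'ix)=d_3(r)(ix)+j'd_3(ix)=\eta\cdot\delta_0\delta_1(x)+j'd_3(ix)\,.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:beta}
The image of $\delta_0\delta_1(v_2^n)$ in $\Ext^2(\BP_*/I_2)$ is
$\binom n2v_2^{n-2}\,\eta\,h_{12}$.
\end{lemma}

\begin{proof}
The element $u=t_1^2+v_1t_1=d(v_1^2)/4$ is a cocycle in the cobar complex
of~$\BP_*$, and $\eta_R(v_2)\equiv v_2+v_1u$ modulo~$2$. So
$\delta_1(v_2^n)$ is represented by the mod~$2$ reduction of
\[
b=\sum_{k\ge1}c_ku^k\,,\qquad c_k=\binom nk v_1^{k-1}v_2^{n-k}\,,
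\]
and $\delta_0\delta_1(v_2^n)$ is represented by $d(b)/2$. We calculate
$d(b)=\sum_k\bigl(d(c_k)\otimes u^k+c_k\,d(u^k)\bigr)$ modulo $(4,v_1)$. The
terms $c_k\,d(u^k)$ vanish, since $d(u)=0$ and $v_1$ divides $c_k$ for
$k\ge2$. Modulo~$v_1$ we have $\eta_R(v_1)\equiv2t_1$ and
$\eta_R(v_2)\equiv v_2+2y$ for some~$y$. Hence, modulo $(4,v_1)$,
\[
d(c_1)\equiv2n(n-1)v_2^{n-2}y\equiv0\,,\qquad
d(c_2)\equiv2\binom n2v_2^{n-2}t_1\,,\qquad
d(c_k)\equiv0\ \text{ for $k\ge3$}\,.
\]
It follows that $d(b)/2\equiv\binom n2v_2^{n-2}\,t_1\otimes t_1^4$
modulo~$I_2$.
\end{proof}

\begin{theorem}\label{thm:d3}
In the Novikov spectral sequence for $A(1)$ we have
$j\,d_3(v_2^n)=\binom n2v_2^{n-2}\nu^3$ for all $n\ge0$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:obstruction} and Lemma~\ref{lem:beta} with
the relation $\eta^2h_{12}=\nu^3$.
\end{proof}

\begin{lemma}\label{lem:four}
The identity map of $A(1)$ is annihilated by~$4$.
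\end{lemma}

\begin{proof}
Let $\epsilon\colon I\to\bS$ be the fiber of $\bS\to\ko$, so that $I$ is
$3$-connective. Since $A(1)\otimes\ko\simeq\bF_2$, we can write
$2\cdot\id=(1\otimes\epsilon)h$ with $h\colon A(1)\to A(1)\otimes I$. Then
$4\cdot\id=(1\otimes\epsilon\otimes\epsilon)(h\otimes1)h$ factors through
$A(1)\otimes I\otimes I$. This spectrum is $6$-connective, and its $\pi_6$
is generated by products of classes in~$\pi_3I$. As the Hopf map $\nu$
generates $\pi_3\bS$, it follows that $4\cdot\id$ is a multiple of the
composite
\[
A(1)\longto\Sigma^4C\eta\longto S^6\overset{\nu^2}\longto S^0
 \longto C\eta\longto A(1)
\]
from the top cell to the bottom cell. By Toda's relation
$\nu^2\in\langle\eta,\nu,\eta\rangle$, see~\cite{Tod62}, the map
$S^6\to C\eta$ here factors through $\eta\colon S^6\to S^5$. The composite
$\Sigma^4C\eta\to S^6\to S^5$ is null.
\end{proof}

\begin{theorem}\label{thm:main}
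In the motivic spectral sequence
\[
E_2=\olA(1)_*\gr_{\mot}^*\TC(\ko)\Longrightarrow A(1)_*\TC(\ko)
\]
we have
\[
d_3(v_2^n)=\binom n2\,v_2^{n-2}\,\nu^2w\,,
\]
and all other differentials are zero. The $E_\infty$-term is the free
$\bF_2[v_2^4]$-module of rank~$52$ displayed in Theorem~\ref{thm:A}, and the
abutment is a $\bZ/4[v_2^{32}]$-module.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:syntomic}, the $E_2$-term lies in motivic filtrations
$0\le s\le3$. So the spectral sequence converges strongly. Differentials of
even length vanish by parity, which leaves only
\[
d_3\colon\bF_2[v_2]\longto\bF_2[v_2]\{\nu^2w\}\,.
\]
The unit of $\TC(\ko)$ maps the Novikov spectral sequence for $A(1)$ to the
motivic one, compatibly with~$j$. By Theorem~\ref{thm:d3} and $j(w)=\nu$,
the two sides of the asserted formula have the same image under~$j$. They
are equal by Lemma~\ref{lem:j}.

The coefficient $\binom n2$ is odd precisely when $n\equiv2,3\bmod4$. Thus
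$d_3$ is $v_2^4$-linear. The survivors are the $v_2^n$ with $n\equiv0,1$,
the $v_2^n\nu^2w$ with $n\equiv2,3$, and everything in motivic filtrations
$1$ and~$2$. They form a free $\bF_2[v_2^4]$-module of rank
$2+24+24+2=52$.

Finally, each $A(1)$ admits a $v_2^{32}$ self-map $\Sigma^{192}A(1)\to A(1)$
by the main theorem of~\cite{BEM17}. Together with Lemma~\ref{lem:four},
this makes $A(1)_*\TC(\ko)$ a $\bZ/4[v_2^{32}]$-module.
\end{proof}

\begin{remark}
The self-map acts on the associated graded as the eighth power of~$v_2^4$.
Indeed, Lemma~\ref{lem:j} and~\eqref{eq:relations} show that no power of
$v_2$ annihilates $\eta$ in $\Ext(\BP_*/I_2)$, so the primitives in
$\BP_*A(1)$ are $\Ext^0(\BP_*/I_2)=\bF_2[v_2]$. There are none in
degree~$194$. Hence a comodule endomorphism of degree~$192$ is determined by
its value on the bottom class, and the only nonzero one is multiplication
by~$v_2^{32}$.
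\end{remark}

\begin{thebibliography}{GIKR22}

\bibitem[AK26]{AK26}
G. Angelini-Knoll, \emph{Syntomic cohomology of truncated Brown--Peterson
spectra}, arXiv:2602.14380.

\bibitem[AKAR]{AKAR}
G. Angelini-Knoll, Ch. Ausoni and J. Rognes, \emph{Algebraic $K$-theory of
real topological $K$-theory}, arXiv:2309.11463.

\bibitem[AHL10]{AHL10}
V. Angeltveit, M. A. Hill and T. Lawson, \emph{Topological Hochschild
homology of $\ell$ and $ko$}, Amer. J. Math. \textbf{132} (2010).

\bibitem[AR05]{AR05}
V. Angeltveit and J. Rognes, \emph{Hopf algebra structure on topological
Hochschild homology}, Algebr. Geom. Topol. \textbf{5} (2005).

\bibitem[AR02]{AR02}
Ch. Ausoni and J. Rognes, \emph{Algebraic $K$-theory of topological
$K$-theory}, Acta Math. \textbf{188} (2002).

\bibitem[BM23]{BM23}
B. Bhatt and A. Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate
twists}, Forum Math. Pi \textbf{11} (2023).

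\bibitem[BMS19]{BMS19}
B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology
and integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{129} (2019).

\bibitem[BEM17]{BEM17}
P. Bhattacharya, P. Egger and M. Mahowald, \emph{On the periodic
$v_2$-self-map of $A_1$}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[DM81]{DM81}
D. M. Davis and M. Mahowald, \emph{$v_1$- and $v_2$-periodicity in stable
homotopy theory}, Amer. J. Math. \textbf{103} (1981).

\bibitem[GIKR22]{GIKR22}
B. Gheorghe, D. C. Isaksen, A. Krause and N. Ricka,
\emph{$\mathbb{C}$-motivic modular forms}, J. Eur. Math. Soc. \textbf{24}
(2022).

\bibitem[GWX21]{GWX21}
B. Gheorghe, G. Wang and Z. Xu, \emph{The special fiber of the motivic
deformation of the stable homotopy category is algebraic}, Acta Math.
\textbf{226} (2021).

\bibitem[HRW]{HRW}
J. Hahn, A. Raksit and D. Wilson, \emph{A motivic filtration on the
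topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

\bibitem[HW22]{HW22}
J. Hahn and D. Wilson, \emph{Redshift and multiplication for truncated
Brown--Peterson spectra}, Ann. of Math. (2) \textbf{196} (2022).

\bibitem[Joa04]{Joa04}
M. Joachim, \emph{Higher coherences for equivariant $K$-theory}, in
Structured ring spectra, London Math. Soc. Lecture Note Ser. \textbf{315},
Cambridge Univ. Press, 2004.

\bibitem[MRW77]{MRW77}
H. R. Miller, D. C. Ravenel and W. S. Wilson, \emph{Periodic phenomena in
the Adams--Novikov spectral sequence}, Ann. of Math. (2) \textbf{106}
(1977).

\bibitem[NS18]{NS18}
T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta
Math. \textbf{221} (2018).

\bibitem[OS82]{OS82}
S. Oka and K. Shimomura, \emph{On products of the $\beta$-elements in the
stable homotopy of spheres}, Hiroshima Math. J. \textbf{12} (1982).

\bibitem[Rav86]{Rav86}
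D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of
spheres}, Academic Press, 1986.

\bibitem[Sch26]{Sch26}
D. Schrimpel, \emph{The mod $(p,v_1)$ syntomic cohomology of $ku$},
arXiv:2612.08918.

\bibitem[Tod62]{Tod62}
H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of
Math. Stud. \textbf{49}, Princeton Univ. Press, 1962.

\end{thebibliography}

\end{document}
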